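\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bX}{\mathbb X}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\se}{\mathsf e}
\newcommand{\ol}{\overline}
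\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Asymp}{Asymp}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\pr}{pr}

\title[The Drinfeld--Wang form on ramified automorphic forms]
{On the Drinfeld--Wang bilinear form for ramified automorphic forms via hyperbolic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB$ be the Drinfeld--Wang invariant bilinear form on the compactly supported automorphic functions for a split reductive group $G$ over a function field. Wang proved that on everywhere unramified functions the kernel of $\cB$ is the trace of Frobenius on the direct image of the constant sheaf under the diagonal of $\Bun_G$. We extend this theorem to arbitrary ramification, in every characteristic. For every level structure the same formula holds on the forms that are new at that level, and the translates of new forms span the whole space. Thus all of $\cB$ comes from geometry. At parahoric levels and their finite coverings every form is new. For simply connected semisimple $G$ we prove a converse: at any other level the formula fails for some old forms, after extending the constant field and adding Iwahori structure at auxiliary places. The proofs combine Braden's theorem with a degeneration argument for level structures.
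\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The goal of this paper}
Drinfeld and Wang \cite{DW} found that the compactly supported automorphic functions for $\mathrm{SL}(2)$ carry an invariant symmetric bilinear form $\cB$ different from the usual scalar product. Wang \cite{W} constructed $\cB$ for all split reductive groups $G$ over function fields. He also showed that it has a geometric origin \cite[Theorem 1.2.4]{W}: on everywhere unramified functions, its kernel is the trace of Frobenius on $\Delta_*\Ql$, where $\Delta$ is the diagonal of $\Bun_G$. This complex is the $\ell$-adic counterpart of the kernel of miraculous duality \cite{Ga}.

The form $\cB$ is defined on functions with arbitrary ramification. Our goal is to obtain all of it from the diagonals of stacks of bundles with level structure. The first guess, that Wang's formula remains true at every level, is wrong (Theorem~\ref{thm:converse}). We prove that the formula holds for the forms that are \emph{new} in a suitable sense, and that there are enough new forms.

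\medskip

Throughout, $G$ is a connected split reductive group over $\Fq$, and $F$ is the function field of a smooth projective geometrically connected curve $X/\Fq$. We write $\bA$ for the adeles and $\fo_v\subset F_v$ for the completions, and we put $K_v=G(\fo_v)$ and $K=\prod_vK_v$. Functions take values in $\Ql$, where $\ell\nmid q$. The group $G(\bA)$ acts by left translations on the space $\cA_c$ of locally constant compactly supported functions on $G(\bA)/G(F)$. A Haar measure on $G(\bA)$ is fixed. The definition of $\cB$ is recalled in \S\ref{ss:kernelB}.

\subsection{Level structures and new forms}

\subsubsection{Levels}
Let $D\subset X$ be an effective divisor with support $S$. For an affine $\Fq$-scheme $Y$, let $Y_D$ be the scheme of maps $D\to Y$. Then $G_D$ is a smooth connected group and $G_D(\Fq)=K/K_D$, where $K_D$ is the principal congruence subgroup.

By a \emph{level} with support $S$ we mean such a divisor $D$, a smooth connected affine $\Fq$-group $H$, and a homomorphism $\phi:H\to G_D$ with finite kernel. We denote the level simply by $H$. Put $F_S=\prod_{x\in S}F_x$ and $K_S=\prod_{x\in S}K_x$, and let
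\[ K_H\subset K,\qquad \Gamma_H\subset K_S \]
be the preimages of $\phi(H(\Fq))$. The \emph{conductor} of the level is
\[ c(H):=\dim(\text{Borel subgroup of }G_D)-\dim(\text{Borel subgroup of }H)\ \ge 0 . \]

The trivial group $H$ gives $K_H=K_D$. The condition $c(H)=0$ says that $\phi(H)$ is parabolic in $G_D$. It holds for the parahoric subgroups of $K$. It also holds for pro-$p$ Iwahori subgroups, which arise by pulling back the Lang isogeny of a maximal torus to a Borel subgroup. In general, allowing $\phi$ to have a kernel is what accounts for nebentypus characters.

\subsubsection{The function $b_H$}
Let $\Bun_{G,D}$ be the stack of $G$-bundles on $X$ trivialized over $D$, and put $\Bun_{G,H}=H\backslash\Bun_{G,D}$. Each $g\in G(\bA)$ defines an $\Fq$-point of this stack, which depends only on $K_H\,g\,G(F)$. Let $\Delta$ be the diagonal of $\Bun_{G,H}$. We define $b_H(g_1,g_2)$ as the trace of the geometric Frobenius on the $*$-stalk of $\Delta_*\Ql$ at $(g_1,g_2)$.

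\subsubsection{New forms}
Every smooth representation of $G(F_S)$ is the direct sum of its Bernstein components \cite{Be}. Say that a component $\fs$ \emph{occurs} at a level $H$ with support $S$ if some representation in $\fs$ has a nonzero $\Gamma_H$-invariant vector. Say that $\fs$ is \emph{new} at $H$ if it occurs at $H$ but at no level with support $S$ and smaller conductor. Let
\[ \cA_c^{H,\new}\subset\cA_c^{K_H} \]
be the space of $K_H$-invariants in the sum of those components of $\cA_c$ that are new at $H$. Our main result is the following; it is proved in \S\ref{ss:comparison}.

\begin{thm}\label{thm:main}
Let $H$ be any level, and put $m_H=|H(\Fq)|\cdot\mes(K_D)$. For all $f_1\in\cA_c$ and $f_2\in\cA_c^{H,\new}$,
\begin{equation}\label{e:main}
\cB(f_1,f_2)=\frac1{m_H}\int_{(G\times G)(\bA)/(G\times G)(F)}b_H(g_1,g_2)f_1(g_1)f_2(g_2)\,dg_1dg_2 .
\end{equation}
\end{thm}

Wang's theorem is the case $D=0$. The next result, proved in \S\ref{ss:generation}, shows that \eqref{e:main} reaches every part of $\cA_c$.

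\begin{thm}\label{thm:generation}
For every Bernstein component $\fs$ of $G(F_S)$ there is a level $H$ such that $\fs$ is new at $H$ and every representation in $\fs$ is generated by its $\Gamma_H$-invariant vectors. Consequently, $\cA_c$ is spanned by the $G(\bA)$-translates of the spaces $\cA_c^{H,\new}$.
\end{thm}

\begin{cor}\label{cor:all}
The form $\cB$ is the only $G(\bA)$-invariant bilinear form on $\cA_c$ that satisfies \eqref{e:main} on the new forms of every level. For every $D$, the kernel of $\cB$ on $\cA_c^{K_D}$ is a finite linear combination of left translates of functions $b_H$.
\end{cor}

\subsection{The formula on a whole level}
If $c(H)=0$, every component that occurs at $H$ is new. Hence Theorem~\ref{thm:main} contains:

\begin{cor}
If $\phi(H)$ is parabolic in $G_D$, then \eqref{e:main} holds for all $f_1,f_2\in\cA_c^{K_H}$.
\end{cor}

Extending $\Fq$, or adding Iwahori structure at further places, does not change $c(H)$. Up to these two operations, the corollary is sharp.

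\begin{thm}\label{thm:converse}
Let $G$ be semisimple and simply connected, and let $H$ be a level with $c(H)>0$. After a finite extension of $\Fq$, one can add Iwahori structure at finitely many places outside $S$ so that the resulting level $H'$ has the following property. There are $f_1,f_2\in\cA_c^{K_{H'}}$ with $\cB(f_1,f_2)\ne0$ and $\int b_{H'}(g_1,g_2)f_1(g_1)f_2(g_2)\,dg_1dg_2=0$.
\end{thm}

\begin{rem}
We do not compute $b_H$ on old forms. As in \cite{W}, the group $G$ is always split.
\end{rem}

\subsection{Relation to earlier work}
Like Wang, we follow Drinfeld's suggestion to compactify the diagonal by means of the Vinberg semigroup. Wang computes the boundary stalks from Schieder's results \cite{Sch} and matches them, through the Gindikin--Karpelevich formula, with the asymptotics maps of \cite{BK,SV}. We never compute these stalks. We show instead that their traces satisfy an integral equation that characterizes the asymptotics maps. For $D=0$ this gives another proof of Wang's theorem.

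Nearby cycles in the Vinberg degeneration were related to the Radon transform in \cite{BFO,CY}, for character sheaves on finite-dimensional groups and symmetric spaces. A proof by hyperbolic localization is given in \cite{GIT}. The closest work to ours is L.~Chen's \cite{C1}. He proves an affine analog for D-modules on the affine Grassmannian, with a variant for the affine flag variety, including equivariance of the nearby cycles under unipotent loop groups. In \cite{C2} he categorifies Wang's inversion formula in the unramified case. The device of applying Braden's theorem to bundles with a deep auxiliary level structure is due to Drinfeld and Gaitsgory \cite{DG}. We are not aware of an earlier comparison of $\cB$ with the diagonal for ramified functions.

New levels play the role of the types of \cite{BuK}; see \cite{T1,T2} for recent general constructions of types. We use none of this theory. What we need are connected algebraic groups containing prescribed tori, and we obtain them by minimizing the conductor.

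\subsection{Structure of the paper}

\subsubsection{The main body of the paper}
Section~\ref{s:asymp} collects the facts we need about the asymptotics maps. In Section~\ref{s:levels} we determine where a new vector in an induced representation can be supported, and we prove Theorem~\ref{thm:generation}. Theorem~\ref{thm:main} is proved in Section~\ref{s:B} and Theorem~\ref{thm:converse} in Section~\ref{s:converse}.

\subsubsection{The appendices}
These contain the algebraic geometry. Appendix~\ref{s:degen} degenerates a level along a cocharacter. Appendix~\ref{s:DLV} establishes the properties of the boundary stalks.

\subsection{Conventions}
We fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$, where $T$ is a split maximal torus. The Weyl group is $W$, its longest element is $w_0$, and its elements are represented in $G(\Fq)$. The letter $P$ denotes a parabolic containing $B$, with Levi decomposition $P=MU$ and opposite $P^-=MU^-$. We write $Z_M$ for the largest central torus of $M$. Functors on sheaves are derived.

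\section{Asymptotics and intertwining operators}\label{s:asymp}

\subsection{The Vinberg semigroup}\label{ss:Vinberg}
Let $\ol A$ be the affine toric variety whose coordinate ring is spanned by the characters of $T$ that are nonnegative rational combinations of simple roots. Let $\ol G\to\ol A$ be the pullback of the Vinberg semigroup to $\ol A$, as in \cite[\S C.8]{W}. It is an affine monoid with group of units $(G\times T)/Z_G$. We write $t\cdot\beta$ for the action of the central factor $T$, and $t\beta$ for the product with $t\in T\subset G$. The homomorphism $t\mapsto t\cdot t^{-1}$ extends to a section $\se:\ol A\to\ol G$.

We use the following standard facts; see \cite[Appendix C]{W}, \cite[Appendix D]{DG} and \cite[Chapter 6]{BrK}.
\begin{itemize}
\item[(V1)] The $T$-orbits in $\ol A$ are $Tc_P\cong T/Z_M$, where the $c_P$ are idempotents with $c_Pc_{P'}=c_{P\cap P'}$. If a cocharacter $\nu$ of $Z_M$ is positive on the roots of $U$, then $\lim_{s\to0}\nu(s)=c_P$. Put $e_P=\se(c_P)$.
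\item[(V2)] The map $G\times G\times\ol A\to\ol G$, $(g_1,g_2,a)\mapsto g_1\se(a)g_2^{-1}$, is smooth. Its image $\ol G{}^\circ$ is called the non-degenerate locus. The fiber of $\ol G{}^\circ$ over $c_P$ is $Ge_PG=(G\times G)/(P\times_MP^-)=:\bX_P$, and the fiber of $\ol G$ is the affine closure $\ol\bX_P$.
\item[(V3)] The map $N^-\times T\times\ol A\times N\to\ol G$, $(n^-,t,a,n)\mapsto n^-t\,\se(a)n$, is an open embedding.
\item[(V4)] The irreducible $G$-module $E_\lambda$ with highest weight $\lambda$ extends to $\ol G$, the central $T$ acting by $\lambda$. The element $\se(a)$ acts on the $\mu$-weight space by $(\lambda-\mu)(a)$. A point of $\ol G$ is non-degenerate if and only if it acts by a nonzero operator on every $E_\lambda$.
\end{itemize}
In particular $Ue_P=e_P=e_PU^-$, and $M$ commutes with $e_P$. Since orbits of unipotent groups on affine varieties are closed, the map
\begin{equation}\label{e:closed}
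N\to\ol\bX_P,\qquad n\mapsto e_Pn,
\end{equation}
is a closed embedding. A point of $\ol G(F_v)$ is called \emph{integral} if it lies in $\ol G(\fo_v)$.

\subsection{The asymptotics maps}\label{ss:asymp}
For each place $v$ there is a $G(F_v)\times G(F_v)$-equivariant map
\[ \Asymp_P:C_c^\infty(G(F_v))\to C^\infty(\bX_P(F_v)), \]
which is the identity for $P=G$. We write $\Asymp_P(f)(g_1,g_2)$ for the value at $g_1e_Pg_2^{-1}$. The support of $\Asymp_P(f)$ is bounded, that is, relatively compact in $\ol\bX_P(F_v)$ \cite[\S2.7]{W}. The function $\Asymp_P(1_{K_v})$ is supported on integral points and equals $1$ on $\bX_P(\fo_v)$ \cite[\S3.5]{W}. Tensor products therefore define $\Asymp_P$ over $F_S$ and over $\bA$.

Consider functions $\varphi$ on $G/U^-$, over $F_v$ or over $\bA$, that are left invariant under some compact open subgroup. We say that $\varphi$ has \emph{bounded support} if $\{e_Pg^{-1}\mid\varphi(g)\ne0\}$ is relatively compact in $\ol\bX_P(F_v)$, respectively $\ol\bX_P(\bA)$. For such $\varphi$ put $R_P\varphi(g)=\int_U\varphi(gu)\,du$. The integrand has compact support by \eqref{e:closed}.

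We need two local results, \cite[Theorem 2.7.4 and Proposition 2.8.5]{W}, which go back to \cite[\S7]{BK}. First, let $\xi_P=\Asymp_P(\delta_1)$, a generalized function on $\bX_P(F_v)$. Then the operator $T_{\xi_P}\varphi(g_2)=\int_{G/U}\varphi(g_1)\xi_P(g_1,g_2)\,dg_1$ satisfies $R_PT_{\xi_P}\varphi=\varphi$ for $\varphi\in C_c^\infty(G/U)$. Second, $R_P$ is injective on functions with bounded support over $F_v$.

\begin{lem}\label{lem:Radon}
Let $P\subset P'$. Over $F_v$, $F_S$ or $\bA$, every $f\in C_c^\infty(G)$ satisfies
\[ \int_U\Asymp_{P'}(f)(g_1,g_2u)\,du=\int_Uf(g_1ug_2^{-1})\,du . \]
\end{lem}
\begin{proof}
It suffices to work over $F_v$. By equivariance, $\Asymp_P(f)(g_1,\cdot)=T_{\xi_P}\varphi$, where $\varphi(g)=\int_Uf(g_1ug^{-1})\,du$. This proves the case $P'=P$. In general, write $P'=M'U'$, apply this case to $P'$, and then integrate over $U\cap M'$.
\end{proof}

\begin{lem}\label{lem:inj}
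The operator $R_P$ is injective on functions with bounded support on $G(\bA)/U^-(\bA)$.
\end{lem}
\begin{proof}
Suppose $R_P\varphi=0$, and let $g\in G(\bA)$. Choose a finite set of places $S'$ such that for $v\notin S'$ we have $g_v\in K_v$, the function $\varphi$ is $K_v$-invariant, and its support is integral at $v$. Let $\varphi'$ be the restriction of $\varphi$ to $G(F_{S'})$. By \eqref{e:closed}, the point $e_Pu^{-1}$ with $u\in U(F_v)$ is integral only if $u\in U(\fo_v)$. Hence $\int_{U(F_{S'})}\varphi'(g'u)\,du=0$ for all $g'\in G(F_{S'})$. Local injectivity, applied at one place after another, gives $\varphi'=0$. So $\varphi(g)=0$.
\end{proof}

\section{Levels and Bernstein components}\label{s:levels}

In this section $S$ is fixed, and all levels have support $S$.

\subsection{Parabolic subgroups of $G(F_S)$}

\subsubsection{}
Choose a parabolic $Q_x\supset T$ of $G$ for each $x\in S$, with Levi subgroup $L_x\supset T$. Put $Q=\prod_xQ_x(F_x)$. Write $Q=LV$ for its Levi decomposition, $V^-$ for the opposite unipotent radical, and $\pr:Q\to L$ for the projection. There are corresponding subgroups $Q_D,L_D,V_D,V_D^-$ of $G_D$. The split torus $Z_L:=\prod_xZ_{L_x}$ embeds in $G_D$ by maps that are constant on each component of $D$.

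Call a cocharacter $\nu=(\nu_x)$ of $Z_L$ \emph{positive} if each $\nu_x$ is positive on the roots in the unipotent radical of $Q_x$. Then $\lim_{s\to0}\nu(s)g\nu(s)^{-1}$ exists in $G_D$ exactly when $g\in Q_D$, and it equals $\pr(g)$. The images of the positive cocharacters generate $Z_L$.

For a smooth representation $\sigma$ of $L$, let $\Ind_Q\sigma$ be the space of smooth functions $\varphi:G(F_S)\to\sigma$ with $\varphi(glv)=\sigma(l)^{-1}\varphi(g)$ for $l\in L$ and $v\in V$.

\subsubsection{}\label{sss:Iwahori}
Let $\phi_J:J\to G_D$ be a level with $J$ solvable. Suppose that $\Gm$ acts on $J$, and that $\phi_J$ intertwines this action with conjugation by a positive cocharacter. Let $J^0$ be the fixed subgroup, and let $J^\pm$ be the subgroup contracted to $1$ as $s^{\pm1}\to0$. Multiplication $J^+\times J^0\times J^-\to J$ is an isomorphism of schemes \cite[Proposition 2.1.12]{CGP}, and $\phi_J$ maps the three factors to $V_D$, $L_D$ and $V_D^-$. It follows that
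\begin{equation}\label{e:Iwahori}
\Gamma_J=(\Gamma_J\cap V)(\Gamma_J\cap L)(\Gamma_J\cap V^-),
\end{equation}
and that $\pr(\Gamma_J\cap Q)=\Gamma_J\cap L$ is the preimage of $\phi_J(J^0(\Fq))$ in $L\cap K_S$.

\subsection{The support of a new vector}

\begin{defn}
Let $H$ be a level. An element $g\in G(F_S)$ is \emph{$Q$-adapted} to $H$ if $g\in kQ$ for some $k\in K_S$ such that $kZ_Lk^{-1}\subset\phi(H)$.
\end{defn}

\begin{prop}\label{prop:support}
Let $\fs$ be new at $H$, and suppose that $\Ind_Q\sigma$ belongs to $\fs$. If $\varphi\in\Ind_Q\sigma$ is $\Gamma_H$-invariant and $\varphi(g)\ne0$, then $g$ is $Q$-adapted to $H$.
\end{prop}
\begin{proof}
Replacing $H$ by a Borel subgroup defined over $\Fq$ shrinks $\Gamma_H$ and preserves the conductor. So we may assume that $H$ is solvable. By the Iwasawa decomposition, and after conjugating $\phi$ by an element of $K_S$, we may assume that $g=1$. The vector $\varphi(1)$ is then fixed by $\pr(\Gamma_H\cap Q)$.

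Let $\nu$ be a positive cocharacter. After replacing $\nu$ by a multiple, Lemma~\ref{lem:degen} gives a level $J$ as in \S\ref{sss:Iwahori}, with $\dim J=\dim H$ and
\begin{equation}\label{e:fixed}
\phi_J(J^0(\bF))\subset\pr\bigl(\phi(H(\bF))\cap Q_D(\bF)\bigr)\qquad\text{for every field }\bF\supset\Fq .
\end{equation}
Taking $\bF=\Fq$, we find that $\pr(\Gamma_J\cap Q)\subset\pr(\Gamma_H\cap Q)$. So there is a $\Gamma_J$-invariant element of $\Ind_Q\sigma$ that is supported on $\Gamma_JQ$ and takes the value $\varphi(1)$ at $1$. Thus $\fs$ occurs at $J$.

Now replace $\nu$ and the action on $J$ by their $(q-1)$-th powers, and consider the homomorphism
\[ J\rtimes\Gm\to G_D,\qquad (j,s)\mapsto\phi_J(j)\nu(s). \]
On $\Fq$-points it has the same image as $\phi_J$. If its kernel were finite, it would be a level of conductor $c(H)-1$ at which $\fs$ occurs, and $\fs$ would not be new. So its image has dimension $\dim J$, which means that $\nu(\Gm)\subset\phi_J(J)$. By \S\ref{sss:Iwahori}, $\nu(\Gm)\subset\phi_J(J^0)$. By \eqref{e:fixed} for $\bF=\ol\bF_q$, we get $\nu(\Gm)\subset\pr(\phi(H)\cap Q_D)$.

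As $\nu$ was arbitrary, the reduced identity component of $\phi(H)\cap Z_LV_D$ maps onto $Z_L$. A maximal $\Fq$-torus of this group is a maximal torus of the connected solvable group $Z_LV_D$. It therefore equals $vZ_Lv^{-1}$ for some $v\in V_D(\Fq)$. Any lift $k\in V\cap K_S$ of $v$ shows that $1$ is $Q$-adapted.
\end{proof}

Let $\varepsilon_\fs$ be the projector onto the component $\fs$. On the $\Gamma_H$-invariant vectors of all smooth representations it acts by one and the same element of $C_c^\infty(G(F_S))$.

\begin{cor}\label{cor:kill}
Let $\fs$ be new at $H$. Let $\varphi$ be a function on $\Gamma_H\backslash G(F_S)/V$ that vanishes at all $Q$-adapted elements. Then $\varepsilon_\fs\varphi=0$.
\end{cor}
\begin{proof}
Let $\sigma$ be the smooth part of the space of all functions on $L$, under left translation. We view $\varphi$ as the element $g\mapsto(l\mapsto\varphi(gl))$ of $\Ind_Q\sigma$. Write $\sigma=\sigma'\oplus\sigma''$, where $\sigma'$ is the sum of the Bernstein components of $L$ that induce to $\fs$. Then $\varepsilon_\fs\varphi\in\Ind_Q\sigma'$ is obtained by projecting the values of $\varphi$ to $\sigma'$. The set of adapted elements is right $Q$-invariant, so $\varepsilon_\fs\varphi$ vanishes on it. By Proposition~\ref{prop:support}, it also vanishes everywhere else.
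\end{proof}

\subsection{There are enough new vectors}\label{ss:generation}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
The component $\fs$ occurs at some level, for instance one with $H$ trivial and $D$ large. Choose a level of least conductor at which it occurs, and replace $H$ by a Borel subgroup. Then $H$ is solvable and $\fs$ is new at $H$.

Let $\fs$ be the inertial class of $(L,\tau)$, with $\tau$ irreducible cuspidal. Every irreducible representation in $\fs$ is a subquotient of $\Ind_Q(\tau\otimes\chi)$ with $\chi$ unramified. So one of these induced representations contains a nonzero $\Gamma_H$-invariant function $\varphi$. By Proposition~\ref{prop:support}, after conjugating the level by an element of $K_S$ we have $\varphi(1)\ne0$ and $Z_L\subset\phi(H)$. Hence all unramified twists of $\tau$ have nonzero $(\Gamma_H\cap L)$-invariants. Moreover, every cocharacter of $Z_L$ has a positive multiple that lifts to $H$. So $\Gamma_H$ satisfies \eqref{e:Iwahori} for \emph{every} parabolic with Levi subgroup $L$.

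Let $\pi\in\fs$ be irreducible. For some parabolic $LV$, the Jacquet module $\pi_V$ has an unramified twist of $\tau$ as a quotient. So there is a $(\Gamma_H\cap L)$-invariant vector $\xi\in\pi$ with nonzero image in $\pi_V$. We now argue as in Jacquet's lemma. After translating $\xi$ by a suitable central element of $L$, we may assume that it is also fixed by $\Gamma_H\cap V^-$. By \eqref{e:Iwahori}, the average of $\xi$ over $\Gamma_H$ is its average over $\Gamma_H\cap V$. This has the same image in $\pi_V$ as $\xi$, so $\pi^{\Gamma_H}\ne0$.

For any representation in $\fs$, the quotient by the subrepresentation generated by the $\Gamma_H$-invariants now has no irreducible subquotient. Hence it is zero. For the last assertion, note that each $f\in\cA_c$ is invariant under $\prod_{v\notin S}K_v$ for some $S$, and apply the above to the components of the space of all such invariants.
\end{proof}

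\section{The bilinear form \texorpdfstring{$\cB$}{B}}\label{s:B}

In this section we fix a level $H$.

\subsection{The kernel of $\cB$}\label{ss:kernelB}
Let $\tilde f_i\in C_c^\infty(G(\bA))$ push forward to $f_i\in\cA_c$, and put $\tilde f_1^\vee(g)=\tilde f_1(g^{-1})$. Wang's definition \cite[\S\S4.1--4.2]{W} is
\[ \cB(f_1,f_2)=\sum_P(-1)^{\dim Z_M}\sum_{\beta\in\bX_P(F)}\Asymp_P(\tilde f_1^\vee*\tilde f_2)(\beta). \]
Let $f_H$ be the function supported on $K$ whose value at $k$ is the number of $h\in H(\Fq)$ with $\phi(h)=k\bmod K_D$. It is a multiple of $1_{K_H}$, and its integral is $m_H$. If $f_2$ is $K_H$-invariant, we can choose $\tilde f_2$ with $f_H*\tilde f_2=m_H\tilde f_2$. By equivariance of $\Asymp_P$, formula \eqref{e:main} then holds with $b_H$ replaced by
\begin{equation}\label{e:b'}
b'_H(g_1,g_2):=\sum_P(-1)^{\dim Z_M}\sum_{\beta\in\bX_P(F)}\Asymp_P(f_H)(g_1\beta g_2^{-1}).
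\end{equation}
Put
\[ \psi'_P(g_1,g_2):=\frac{(-1)^{\dim Z_M}}{|Z_M(\Fq)|}\sum_{z\in Z_M(\Fq)}\Asymp_P(f_H)(g_1z,g_2). \]
We have $\bX_P(F)=(G\times G)(F)/(P\times_MP^-)(F)$, and $Z_M(\Fq)$ permutes this set by $(\gamma_1,\gamma_2)\mapsto(\gamma_1z,\gamma_2)$. Therefore
\begin{equation}\label{e:b'psi}
b'_H(g_1,g_2)=\sum_P\sum_{(\gamma_1,\gamma_2)\in\bX_P(F)}\psi'_P(g_1\gamma_1,g_2\gamma_2).
\end{equation}

\subsection{The geometric kernel}
Let $\ol H$ be the closure of $T\cdot\phi(H)$ in $\ol G_D$, where the central $T$ acts through constant maps. The next proposition is proved in Appendix~\ref{s:DLV}, where $\psi_P$ is defined by traces of Frobenius along a stratum of the compactified diagonal.

\begin{prop}\label{prop:geom}
There are functions $\psi_P$ on $G(\bA)\times G(\bA)$, left invariant under $K_H\times K_H$ and right invariant under $(P\times_MP^-)(F)$ and $Z_M(\Fq)\times1$, with the following properties.
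\begin{itemize}
\item[(i)] $b_H(g_1,g_2)=\sum_P\sum_{(\gamma_1,\gamma_2)\in\bX_P(F)}\psi_P(g_1\gamma_1,g_2\gamma_2)$.
\item[(ii)] If $\psi_P(g_1,g_2)\ne0$, then $g_1e_Pg_2^{-1}$ is integral at all places, and its restriction to $D$ lies in $\ol H$.
\item[(iii)] If $\phi(H)$ contains the image of $Z_G$ in $G_D$, then $\psi_G=\psi'_G$.
\item[(iv)] $\psi_P(g_1,g_2u)=\psi_P(g_1,g_2)$ for all $u\in U^-(\bA)$.
\item[(v)] If $P\ne G$ and the $S$-component of $g_2$ is $P(F_S)$-adapted to $H$, then
\begin{equation}\label{e:key}
\sum_{P'\supset P}\ \sum_{z\in Z_M(\Fq)}\ \int_{U(\bA)}\psi_{P'}(g_1z,g_2u)\,du=0 .
\end{equation}
\end{itemize}
\end{prop}

\subsection{Comparison of the two kernels}\label{ss:comparison}
We compare $b_H$ and $b'_H$ one stratum at a time. For $D=0$ the following is \cite[Theorem C.9.2]{W}.

\begin{thm}\label{thm:strata}
If $\fs$ is new at $H$, then $\varepsilon_\fs\psi_P=\varepsilon_\fs\psi'_P$ for every $P$, where $\varepsilon_\fs$ acts in the second variable.
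\end{thm}
\begin{proof}
Put $\theta_P=\psi_P-\psi'_P$. We show that $\varepsilon_\fs\theta_P=0$ by descending induction on $P$. Proposition~\ref{prop:support} with $Q=G(F_S)$ shows that $\phi(H)$ contains the image of $Z_G$. So $\theta_G=0$ by (iii).

Let $P\ne G$. If we replace $\psi_{P'}$ by $\psi'_{P'}$ on the left side of \eqref{e:key}, Lemma~\ref{lem:Radon} turns it into
\[ \Bigl(\sum_{P'\supset P}(-1)^{\dim Z_{M'}}\Bigr)\sum_{z\in Z_M(\Fq)}\int_{U(\bA)}f_H(g_1zug_2^{-1})\,du, \]
and the first factor is zero. Fix $g_1$. By (v), the function
\[ g_2\mapsto\sum_{P'\supset P}\ \sum_{z\in Z_M(\Fq)}\int_{U(\bA)}\theta_{P'}(g_1z,g_2u)\,du \]
on $K_H\backslash G(\bA)/U(\bA)$ vanishes whenever the $S$-component of $g_2$ is adapted. By Corollary~\ref{cor:kill}, it is killed by $\varepsilon_\fs$. The projector acts by left convolution, so it commutes with the integrals. It kills the terms with $P'\ne P$ by induction. Since $\theta_P(g_1z,g_2)=\theta_P(g_1,g_2)$, we obtain
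\[ R_P\bigl(\varepsilon_\fs\theta_P(g_1,\cdot)\bigr)=0 . \]
By (ii), (iv) and \S\ref{ss:asymp}, $\theta_P(g_1,\cdot)$ is a function with bounded support on $G(\bA)/U^-(\bA)$. The same then holds for $\varepsilon_\fs\theta_P(g_1,\cdot)$, which vanishes by Lemma~\ref{lem:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f_2$ lies in a single component $\fs$, new at $H$. The contragredient component $\fs^\vee$ occurs at the same levels as $\fs$, so it is also new at $H$. By \eqref{e:b'psi}, Proposition~\ref{prop:geom}(i) and Theorem~\ref{thm:strata}, the function $(b_H-b'_H)(g_1,\cdot)$ is killed by $\varepsilon_{\fs^\vee}$. Hence its integral against $f_2$ is zero. The theorem follows from \S\ref{ss:kernelB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The first assertion follows from Theorems~\ref{thm:main} and \ref{thm:generation}. For the second, apply Theorem~\ref{thm:generation} to the left regular representation on $C_c^\infty(G(F_S))$. The idempotent of $K_D\cap K_S$ becomes a finite sum $\sum_i\delta_{x_i}*h_i$, where $x_i\in G(F_S)$, and where $h_i$ is left $\Gamma_{H_i}$-invariant and lies in a component that is new at a level $H_i$. For $f_1,f_2\in\cA_c^{K_D}$ we get
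\[ \cB(f_1,f_2)=\sum_i\cB(x_i^{-1}f_1,\,h_i*f_2). \]
Each term is given by \eqref{e:main}, and on $\cA_c^{K_D}$ each $h_i$ acts as a finite linear combination of translations.
\end{proof}

\section{Levels of positive conductor}\label{s:converse}

In this section $G$ is semisimple and simply connected. Put $e=e_B$ and $e'=w_0ew_0^{-1}$. We will find a point at which $b'$ is nonzero while $b$ vanishes for reasons of support.

\subsection{Idempotents in $\ol H$}

\begin{lem}\label{lem:idem}
Work over $\ol\bF_q$. Suppose that for every $k\in G_D$ there is $n\in N_D$ with $kenk^{-1}\in\ol H$. Then $\phi(H)$ is parabolic in $G_D$.
\end{lem}
\begin{proof}
We may assume that $D\neq0$ and $H\subset G_D$. Let $I\subset G_D$ be the preimage of $B^S\subset G^S$; it is a Borel subgroup with maximal torus $T^S$. After conjugation, $H$ has a Borel subgroup $B_H\subset I$ with maximal torus $T_H\subset T^S$.

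The element $kenk^{-1}$ is an idempotent of the irreducible affine monoid $\ol H$, whose group of units is $H\times T$. In such a monoid every idempotent lies in the closure of a maximal torus of the group of units \cite[Chapter 6]{Pu}, and so it is the limit of a cocharacter. Hence
\[ kenk^{-1}=h\Bigl(\lim_{s\to0}\zeta(s)\cdot\mu(s)\Bigr)h^{-1} \]
for some $h\in H$ and some cocharacters $\zeta$ of $T$ and $\mu=(\mu_x)$ of $T_H$. Write $\mu_x=-w_x\zeta_x$ with $w_x\in W$ and $\zeta_x$ dominant. Then
\[ \zeta(s)\cdot\mu_x(s)=(\zeta-\zeta_x)(s)\cdot w_x\,\se(\zeta_x(s))\,w_x^{-1}. \]
The limit lies in $\bX_B$. So $\zeta_x=\zeta$ by (V4), and $\zeta$ is regular by (V1). Thus the limit is $wew^{-1}$, where $w=(w_x)$. Applying the first projection $\bX_B\to G/B$, we get $kB_D=hwB_D$.

The Bruhat decomposition of $H$ gives $h\in B_Hw'(H\cap wB_Dw^{-1})$ with $w'\in H$ normalizing $T_H$. The cocharacter $w'w\zeta$ of $T_H$ is conjugate to $\zeta$, so it equals $w''\zeta$ with $w''\in W^S$. Then $w'w\in w''T_D$, and $kB_D\subset B_Hw''B_D$.

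Since $k$ is arbitrary and the double cosets $IwB_D$ are distinct, we conclude the following for \emph{every} $w\in W^S$: we have $B_HwB_D=IwB_D$, and $T_H$ has a cocharacter in the open Weyl chamber of $w$. Every nontrivial character of $T^S$ is strictly positive on some open chamber, so $T_H=T^S$.

If $J\subset G_D$ is connected solvable and contains $T^S$, then $J\cap wN_D^-w^{-1}$ acts simply transitively on $JwB_D/B_D$, by the decomposition recalled in \S\ref{sss:Iwahori}. Apply this to $J=B_H$ and $J=I$, with $w=1$ and $w=w_0$. We find that $B_H$ contains $I\cap N_D^-$ and $N_D$. By a computation in $\mathrm{SL}(2)$, the group generated by these contains $\alpha^\vee(1+c)$ for every coroot $\alpha^\vee$ and every nilpotent $c\in\cO_D$. As $G$ is simply connected, it follows that $B_H\supset T_D$, and so $B_H=I$.
\end{proof}

\subsection{Asymptotics at Iwahori level}
Let $C\subset\ol G$ be the closed subscheme defined by the equations
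\[ \beta e=e\beta e,\qquad e'\beta=e'\beta e' . \]
It contains $T\cdot B$. Let $I_v\subset K_v$ be the Iwahori subgroup defined by $B$.

\begin{lem}\label{lem:Iwahori}
(a) For $f=1_{K_v}$ or $f=1_{I_v}$, the value $\Asymp_P(f)(g_1z,g_2)$ does not depend on $z\in Z_M(\Fq)$.

(b) The function $\Asymp_P(1_{I_v})$ is supported on integral points whose reduction lies in $C$.

(c) The function $\Asymp_B(1_{I_v})$ is nonzero at $e$ and at $e'$.
\end{lem}
\begin{proof}
We have $G(F_v)=\bigcup_{w\in W}I_vwP(F_v)$ and $wZ_M(\Fq)w^{-1}\subset I_v$. So $\int_Uf(g_1zug_2^{-1})\,du$ does not depend on $z$. Now (a) follows from Lemma~\ref{lem:Radon} and the injectivity of $R_P$.

The Iwahori level at $v$ has conductor $0$, so $\psi_P=\psi'_P$ for this level by Theorem~\ref{thm:strata}. Evaluate at $g_1,g_2\in G(F_v)$. Then (b) follows from (a) and Proposition~\ref{prop:geom}(ii).

Put $\varphi=\Asymp_B(1_{I_v})$. Lemma~\ref{lem:Radon}, with $g_1=g_2=1$ and with $g_1=g_2=w_0$, shows that $\int_N\varphi(en)\,dn$ and $\int_{N^-}\varphi(e'n)\,dn$ are nonzero. By (b) and \eqref{e:closed}, only integral $n$ contribute. In the second integral we also need $e'n\equiv e'ne'=e'$ modulo $v$, that is, $n\equiv1$. So in both integrals only $n\in I_v$ contribute. Since $\varphi$ is right $I_v$-invariant, (c) follows.
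\end{proof}

\begin{lem}\label{lem:separate}
Let $\beta\in\bX_P(F)$ with $\beta\notin T(F)e$. For almost every place $v$ there are $k_1,k_2\in K_v$ such that $k_1ek_2^{-1}\in\{e,e'\}$, while $k_1\beta k_2^{-1}$ is integral with reduction outside $C$.
\end{lem}
\begin{proof}
It suffices to find $n\in N^-(F)$ with $\beta n\notin C(F)$, or $n\in N(F)$ with $w_0n\beta w_0^{-1}\notin C(F)$. We then take $(k_1,k_2)=(1,n^{-1})$ or $(w_0n,w_0)$, respectively.

If there is no such $n$, then $\beta ne=e\beta ne$ for all $n\in N^-(F)$, and $en\beta=en\beta e$ for all $n\in N(F)$. Let these elements act on $E_\lambda\otimes F$ with $\lambda$ regular. The $N^-(F)$-translates of the highest weight line span this space, so the image of $\beta$ is that line. Dually, $\beta$ vanishes on the kernel of $e$. Write $\beta=\gamma_1e_P\gamma_2^{-1}$. Since $\lambda$ is regular, we get $P=B$, $\gamma_1\in B(F)$ and $\gamma_2\in B^-(F)$. So $\beta\in T(F)e$, a contradiction.
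\end{proof}

\subsection{A point where the kernels differ}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:idem}, after extending $\Fq$ there is $k\in K_S$ such that
\begin{equation}\label{e:bad}
(kenk^{-1})|_D\notin\ol H\qquad\text{for all }n\in N(F_S)\cap K_S .
\end{equation}
Note that if $\tau\in T(F)$ and $\tau e$ is integral everywhere, then $\tau\in T(\Fq)$ by (V4), and in that case $\tau e=\tau\cdot e$.

Consider the pairs $(\tau,n)\in T(F)\times N(F_S)$ such that $\tau e$ is integral outside $S$ and $\Asymp_B(1_{\Gamma_H})(k\tau,kn)\ne0$. For such pairs $\tau en^{-1}$ stays in a bounded set, and so does $\tau e=\tau en^{-1}e$. Hence only finitely many $\tau$ appear, and by \eqref{e:closed} the elements $n$ lie in a compact set $\Omega$.

Let $\Sigma$ be the set of $\beta\in\bigsqcup_P\bX_P(F)$ that are integral outside $S$ and such that, for some $n\in\Omega$, the point $k\beta(kn)^{-1}\in\bX_P(F_S)$ is integral or lies in the support of $\Asymp_P(1_{\Gamma_H})$. This set is bounded in the adelic points, hence finite. For each $\beta\in\Sigma$ outside $T(F)e$, choose a place $v\notin S$ and elements $k_{1,v},k_{2,v}$ as in Lemma~\ref{lem:separate}, with distinct places for distinct $\beta$. Let $H'$ be obtained from $H$ by adding Iwahori structure at these places. Let $g_i\in K$ have components $k$ at $S$, $k_{i,v}$ at the chosen places, and $1$ elsewhere.

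Let $n\in\Omega$. Consider the sums over $\beta$ that give $b_{H'}(g_1,g_2n)$ and $b'_{H'}(g_1,g_2n)$, namely Proposition~\ref{prop:geom}(i) and \eqref{e:b'}. By Proposition~\ref{prop:geom}(ii) and Lemma~\ref{lem:Iwahori}(b), only $\beta\in\Sigma$ can contribute. By the choice of the auxiliary places, only $\beta=\tau e$ can contribute.

If $\tau e$ contributes to $b_{H'}$, then $\tau en^{-1}$ is integral at $S$. So $\tau e$ is integral everywhere, $\tau\in T(\Fq)$, and $n$ is integral. Then Proposition~\ref{prop:geom}(ii) contradicts \eqref{e:bad}. Therefore $b_{H'}(g_1,g_2n)=0$.

On the other hand, $b'_{H'}(g_1,g_2n)$ is a nonzero constant times
\[ \Phi(n):=\sum_{\tau\in T(F)}\Asymp_B(1_{K_{H'}})(g_1\tau,g_2n). \]
The function $\Phi$ on $N(F_S)$ is supported in $\Omega$. Integrate it using Lemma~\ref{lem:Radon} over $F_S$. In the term of $\tau$, the factor at $S$ becomes $\int1_{\Gamma_H}(k\tau nk^{-1})\,dn$. This is nonnegative, it is positive for $\tau=1$, and it vanishes unless $\tau$ is integral at $S$. So only $\tau\in T(\Fq)$ contribute. For these $\tau$, the factor outside $S$ is one and the same nonzero number, by Lemma~\ref{lem:Iwahori}(a) and (c). Hence $\int\Phi\ne0$, and $b'_{H'}(g_1,g_2n)\ne0$ for some $n\in\Omega$.

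It remains to take for $f_1$ and $f_2$ the characteristic functions of $K_{H'}g_1G(F)$ and $K_{H'}g_2nG(F)$.
\end{proof}

\appendix

\section{Degeneration of a level}\label{s:degen}

\subsection{The limit along a cocharacter}
The flat limit of the subgroups $\nu(s)\phi(H)\nu(s)^{-1}$ may have rational points that do not lift to $H$. We avoid this by normalizing the family. The idea of smoothing a group scheme by ramified base change and normalization is due to Raynaud \cite[Appendice II]{An}. In our graded situation it has a short proof.

\begin{lem}\label{lem:degen}
Let $\phi:H\to\mathsf G$ be a homomorphism of affine algebraic $\Fq$-groups with finite kernel, where $H$ is smooth, connected and solvable. Let $\nu$ be a cocharacter of $\mathsf G$. After replacing $\nu$ by a positive multiple, there are a smooth connected solvable group $J$ with a $\Gm$-action and a homomorphism $\phi_J:J\to\mathsf G$ with finite kernel, such that:
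\begin{itemize}
\item[(a)] $\dim J=\dim H$, and $\phi_J$ intertwines the action with conjugation by $\nu$;
\item[(b)] for every field $\bF\supset\Fq$ and every $\Gm$-fixed $j\in J(\bF)$, there is $h\in H(\bF)$ with $\lim_{s\to0}\nu(s)\phi(h)\nu(s)^{-1}=\phi_J(j)$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the finite morphism
\[ H\times\Gm\to\mathsf G\times\Gm,\qquad(h,s)\mapsto(\nu(s)\phi(h)\nu(s)^{-1},s). \]
Let $R_0$ be the image of $\cO(\mathsf G)[s]$ in the normal domain $\cO(H)[s^{\pm1}]$, and let $R$ be the integral closure of $R_0$ in this domain. Both rings are graded by the degree in $s$. The ring $R$ is normal and finite over $R_0$, and $R[s^{-1}]=\cO(H)[s^{\pm1}]$. Evaluation at $1\in H$ maps $R_0$, and hence $R$, into $\Fq[s]$. In particular $s$ is not a unit in $R$.

\emph{Making $R/sR$ reduced.}
Let $v_i$ be the valuations of $R$ at the minimal primes over $s$, normalized by $v_i(s)=1$. For nonzero $f\in\cO(H)$ put $d(f)=\max_i(-v_i(f))$. Then $fs^m\in R$ if and only if $m\ge d(f)$. We have $d(f^r)=r\,d(f)$, and $d$ takes values in $\frac1n\mathbb Z$ for some $n$.

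Replacing $\nu$ by $n\nu$ amounts to adjoining an $n$-th root of $s$ and normalizing. The element $fs^{m/n}$ is integral over $R$ if and only if $f^ns^m\in R$. So this replaces $d$ by $nd$, and we may assume that $d$ takes integer values. The nonzero homogeneous elements of $R/sR$ are then the classes of the $fs^{d(f)}$. None of them is nilpotent, so $R/sR$ is reduced.

\emph{The group law.}
The ring $R_2=R\otimes_{\Fq[s]}R$ is flat over $\Fq[s]$, and $R_2/sR_2$ is reduced because $\Fq$ is perfect. Therefore $R_2$ is integrally closed in $R_2[s^{-1}]$. Indeed, if $x/s^m$ is integral over $R_2$ with $x\in R_2$ and $m>0$, then $x$ is nilpotent modulo $s$, hence divisible by $s$. The comultiplication of $H$ maps $R_0$ into $R_2$, so it maps $R$ into $R_2$. Similarly, the antipode preserves $R$.

Thus $\cH=\Spec R$ is a flat group scheme over the affine line, with a $\Gm$-action and a finite equivariant homomorphism to the constant group scheme $\mathsf G$. Its fiber at $0$ is a reduced group scheme over a perfect field, so $\cH$ is smooth over the line. Let $J$ be the identity component of this fiber. The commutator identity expressing the solvability of $H$ holds on $\cH$ by density. So $J$ is solvable, and (a) holds.

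\emph{Lifting fixed points.}
Extend scalars to $\bF$. The maximal ideal $\mathfrak m\subset R$ of $j$ is homogeneous. By smoothness, we can complete $s$ to a basis $s,f_1,\dots,f_r$ of $\mathfrak m/\mathfrak m^2$ with $f_i\in\mathfrak m$ homogeneous. For every $m$ we then have $R/(\mathfrak m^m,f_1,\dots,f_r)=\bF[s]/s^m$ as graded algebras. In the limit we obtain a graded homomorphism of $\bF[s]$-algebras $R\to\bF[s]$. This is an equivariant section of $\cH$ through $j$. Over $\Gm$ it has the form $s\mapsto(h,s)$ with $h\in H(\bF)$, which proves (b).
\end{proof}

\section{The Drinfeld--Lafforgue--Vinberg compactification with level structure}\label{s:DLV}

In this appendix we prove Proposition~\ref{prop:geom}.

\subsection{The functions $\psi_P$}

\subsubsection{}
Let $\cV$ be the stack of triples $(\cF_1,\cF_2,\beta)$, where the $\cF_i$ are $G$-bundles on $X$ and $\beta$ is a section of the associated bundle with fiber $\ol G$ that generically lands in $\ol G{}^\circ$. Since $X$ is proper and geometrically connected, $\cV$ maps to $\ol A$. The central $T$ acts on $\cV$, and the morphism $\cV/T\to\Bun_G\times\Bun_G$ is schematic and proper \cite[\S C.8]{W}.

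Let $\cV_H$ be the pullback of $\cV$ to $\Bun_{G,H}\times\Bun_{G,H}$. The diagonal factors as
\[ \Bun_{G,H}\xrightarrow{\ \bar\jmath\ }\cV_H/T\longrightarrow\Bun_{G,H}\times\Bun_{G,H}. \]
The base change of $\bar\jmath$ to $\cV_H$ is
\[ \jmath:\Bun_{G,H}\times T\to\cV_H,\qquad(y,t)\mapsto(y,y,t\cdot\mathrm{id}). \]
Put $\cK=\jmath_*\Ql$. By smooth base change, it is the pullback of $\bar\jmath_*\Ql$.

\subsubsection{}
The $\Fq$-points of the fiber of $\cV_H$ over $(g_1,g_2)$ are the $\beta\in\ol G{}^\circ(F)$ for which $g_1\beta g_2^{-1}$ is integral at all places. We denote such a point by $(g_1,\beta,g_2)$, and we let $\kappa(g_1,\beta,g_2)$ be the trace of Frobenius on the stalk of $\cK$ there. For non-integral triples we put $\kappa=0$. Then $\kappa$ is left $K_H$-invariant in $g_1$ and in $g_2$, and
\[ \kappa(g_1\gamma_1,\beta,g_2\gamma_2)=\kappa(g_1,\gamma_1\beta\gamma_2^{-1},g_2),\qquad\kappa(g_1,t\cdot\beta,g_2)=\kappa(g_1,\beta,g_2) \]
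for $\gamma_i\in G(F)$ and $t\in T(\Fq)$. Define
\[ \psi_P(g_1,g_2):=|Z_M(\Fq)|^{-1}\,\kappa(g_1,e_P,g_2). \]
Since $\se(tc_P)=t\cdot t^{-1}e_P$, we have
\begin{equation}\label{e:kappa}
\kappa(g_1,\se(tc_P),g_2)=|Z_M(\Fq)|\,\psi_P(g_1t^{-1},g_2),\qquad t\in T(\Fq).
\end{equation}
The invariance properties of $\psi_P$ follow from these formulas.

\subsubsection{Proof of (i) and (ii)}
Proper base change and the trace formula give
\[ b_H(g_1,g_2)=|T(\Fq)|^{-1}\sum_\beta\kappa(g_1,\beta,g_2). \]
Group the terms by the image of $\beta$ in $\ol A(\Fq)$. By (V1) and Lang's theorem, the $T(\Fq)$-orbits in $\ol A(\Fq)$ are those of the $c_P$, with stabilizers $Z_M(\Fq)$. This proves (i).

Restricting $\beta$ to $D$ defines a morphism $\cV_H\to H\backslash\ol G_D/H$. The map $\jmath$ lands in the preimage of the closed substack $H\backslash\ol H/H$. So $\cK$ is supported there, which proves (ii).

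\subsection{The open stratum}
We prove (iii). Choose a decomposition $T=T'\times Z_G$. After pullback to $\Bun_{G,D}\times\Bun_{G,D}$, the part of $\cV_H$ over $T/Z_G\subset\ol A$ becomes $\Bun_{G,D}\times T'\times G_D$. The map $\jmath$ becomes the product of the identity of $\Bun_{G,D}\times T'$ with the homomorphism
\[ \rho:H\times Z_G\to G_D,\qquad(h,z)\mapsto z\phi(h). \]
By generic base change and homogeneity, the stalks of $\rho_*\Ql$ are the cohomology of the fibers of $\rho$.

By hypothesis, $\ker\rho\to Z_G$ is surjective with finite kernel. So the reduced identity component of $\ker\rho$ is a split torus of dimension $r=\dim Z_G$. Each Frobenius-stable component of a reduced fiber is a trivial torsor under this torus. It contributes $(1-q)^r$ to the trace on cohomology, and it has $(q-1)^r$ rational points. Hence the trace is $(-1)^r$ times the number of rational points of the fiber:
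\[ \kappa(g_1,1,g_2)=(-1)^r\sum_{z\in Z_G(\Fq)}f_H(g_1zg_2^{-1}). \]
This is (iii).

\subsection{Unipotent invariance}
We prove (iv). Choose a place $v\notin S$ at which $g_1$ and $g_2$ lie in $K_v$. We may assume that their components at $v$ equal $1$. By strong approximation,
\[ U^-(\bA)=\bigl(U^-(\bA)\cap g_2^{-1}K_Dg_2\bigr)\,U^-(F_v)\,U^-(F). \]
So it suffices to treat $u\in U^-(F_v)$. Passing from $u$ to $t^{-1}ut$ multiplies the coordinate of the root $-\alpha$ by $\alpha(t)$. Hence $t\mapsto t^{-1}ut$ extends to a morphism $a\mapsto u_a$ from $\ol A$ to $U^-$, defined over $F_v$, and
\begin{equation}\label{e:ua}
u_a\,\se(a)=\se(a)\,u,\qquad u_{c_P}=1 .
\end{equation}

Let $\tilde\cV$ classify a point of $\cV_H$, with image $a$ in $\ol A$, together with trivializations of $\cF_1$ and $\cF_2$ on the formal disc at $v$ in which $\beta=\se(a)$. By (V2), the map $\tilde\cV\to\cV_H$ is a limit of smooth morphisms with affine transition maps. So the pullback of $\cK$ to $\tilde\cV$ is $\tilde\jmath_*\Ql$, where $\tilde\jmath$ is the base change of $\jmath$. The source of $\tilde\jmath$ classifies pairs $(y,t)$ together with two trivializations of $y$ on the disc that differ by $t^{-1}$.

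Reglue $\cF_1$ at $v$ by $u_a$, and $\cF_2$ by $u$. By \eqref{e:ua}, this defines an automorphism of $\tilde\cV$. It lifts to the source of $\tilde\jmath$ because $u_t=t^{-1}ut$. Therefore it preserves the traces of Frobenius on $\tilde\jmath_*\Ql$. It sends $(g_1,e_P,g_2)$ to $(g_1,e_P,g_2u)$, which proves (iv).

\subsection{Hyperbolic localization}
It remains to prove (v).

\subsubsection{}
Let $\Gm$ act on a separated $\Fq$-scheme $\tilde Y$ of finite type, with fixed locus $\tilde Y^0$, attractor $\tilde Y^+$ and repeller $\tilde Y^-$. Let $p^\pm:\tilde Y^\pm\to\tilde Y$ and $r^\pm:\tilde Y^\pm\to\tilde Y^0$ be the natural maps. Braden's theorem (\cite{Br}; see \cite[Theorem B]{Ri} for this generality) states that
\[ r^-_*(p^-)^!\cK\cong r^+_!(p^+)^*\cK \]
for every equivariant constructible complex $\cK$ on $\tilde Y$.

\begin{lem}\label{lem:Braden}
Let $\alpha$ be a regular function on $\tilde Y$ with $\alpha(sy)=s^m\alpha(y)$ for some $m>0$. Let $\cK$ be an equivariant constructible complex that is the direct image of its restriction to $\{\alpha\ne0\}$, and let $y_0\in\tilde Y^0(\Fq)$. Then the traces of Frobenius on $\cK$ at the points $y\in\tilde Y(\Fq)$ with $\lim_{s\to0}sy=y_0$ add up to zero.
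\end{lem}
\begin{proof}
The map $p^-$ factors through $\{\alpha=0\}$, so $(p^-)^!\cK=0$. Hence $r^+_!(p^+)^*\cK=0$. Apply the trace formula to the stalk at $y_0$.
\end{proof}

\subsubsection{Reformulation of (v)}
Let $\ol A_P=\{a\in\ol A(\Fq)\mid ac_P=c_P\}$. By (V1), it is the union of the orbits $Z_M(\Fq)c_{P'}$ for $P'\supset P$. By \eqref{e:kappa}, equation \eqref{e:key} says that
\begin{equation}\label{e:key2}
\sum_{a\in\ol A_P}\int_{U(\bA)}\kappa(g_1,\se(a),g_2u)\,du=0 .
\end{equation}
Since $g_2$ is adapted, we may assume that $g_2=km$, where $m\in M(\bA)$, $k\in K$, and the image of $kZ_Mk^{-1}$ in $G_D$ lies in $\phi(H)$.

We may also assume that $g_1e_Pg_2^{-1}$ is integral. Indeed, it is the product of $g_1\se(a)(g_2u)^{-1}$ with the integral element $g_2e_Pg_2^{-1}=ke_Pk^{-1}$. So if it is not integral, every term of \eqref{e:key2} vanishes.

\subsubsection{An equivariant chart}
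Choose a cocharacter $\nu$ of $Z_M$ that is positive on the roots of $U$. After passing to a multiple, the cocharacter $k\nu k^{-1}$ of $\phi(H)$ lifts to $H$.

Choose a quasi-compact open substack of $\Bun_G$ containing the bundles of $g_1$ and $g_2$. For $D'\ge D$ large, its preimage $Y$ in $\Bun_{G,D'}$ is a quasi-projective scheme \cite[\S3]{Va}. We write $[g]$ for the point of $\Bun_{G,D'}$ defined by $g\in G(\bA)$. Let $\tilde Y$ be the pullback of $\cV$ to $Y\times Y$. It is a separated scheme of finite type, smooth over $\cV_H$. Let $s\in\Gm$ act on $\tilde Y$ by changing the trivialization of $\cF_2$ over $D'$ by $k\nu(s)k^{-1}$ and replacing $\beta$ by $\nu(s)\cdot\beta$. Since $k\nu(s)k^{-1}g_2=g_2\nu(s)$, for $u\in U(\bA)$ we have
\begin{equation}\label{e:action}
s\,(g_1,\beta,g_2u)=\bigl(g_1,\ \nu(s)\cdot\beta\nu(s)^{-1},\ g_2\,\nu(s)u\nu(s)^{-1}\bigr).
\end{equation}
In particular, $y_0=(g_1,e_P,g_2)$ is a fixed point.

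Because $k\nu k^{-1}$ lifts to $H$, the map $\tilde Y\to\cV_H/T$ is $\Gm$-invariant. So the pullback of $\cK$ to $\tilde Y$ is equivariant. Let $\alpha$ be a simple root of $G$ that is not a root of $M$, viewed as a function on $\ol A$ and hence on $\tilde Y$. It has positive weight, and it is invertible on the image of $\jmath$. Thus Lemma~\ref{lem:Braden} applies. Equation \eqref{e:key2} now follows from the next lemma, which completes the proof of Proposition~\ref{prop:geom}.

\begin{lem}
Put $K_U=U(\bA)\cap g_2^{-1}K_{D'}g_2$. The $\Fq$-points of $\tilde Y$ attracted to $y_0$ are the integral triples $(g_1,\se(a),g_2u)$ with $a\in\ol A_P$ and $u\in K_U\backslash U(\bA)$, and these points are pairwise distinct.
\end{lem}
\begin{proof}
We first find the points of $Y$ attracted to $[g_2]$. Let $\cF_M$ be the $M$-bundle of $m$. An attracted point is a $\Gm$-equivariant family of $G$-bundles with level structure over the affine line, whose fiber at $0$ is induced from $\cF_M$, with $\Gm$ acting through $\nu$. By the Rees construction \cite[\S1]{He}, equivariant families of $G$-bundles with this fiber at $0$ are the same as $P$-bundles inducing $\cF_M$. Apply this on $X$ and on $D'$. The attracted points are then the torsors on $X$ under the twist of $U$ by $\cF_M$, trivialized over $D'$. Such torsors are trivial over $F$ and over each $\fo_v$. So $u\mapsto[g_2u]$ is a bijection from $K_U\backslash U(\bA)/U(F)$ onto the set of attracted points.

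A point of $\tilde Y(\Fq)$ attracted to $y_0$ therefore has the form $(g_1,\beta,g_2u)$. By \eqref{e:action}, such a point is attracted to $y_0$ if and only if
\[ \lim_{s\to0}\nu(s)\cdot\beta\nu(s)^{-1}=e_P\qquad\text{in }\ol G\otimes F . \]
Here the ``if'' part holds because $\ol G$ is affine, so a section defined outside finitely many points of the smooth surface $X\times\Spec\Fq[s]$ extends to the whole surface.

The open subscheme in (V3) is stable under this action and contains $e_P$. In its coordinates the action is
\[ (n^-,t,a,n)\mapsto(n^-,t,\nu(s)a,\nu(s)n\nu(s)^{-1}). \]
So the condition means that $\beta=\se(a)\gamma$, with uniquely determined $a\in\ol A_P$ and $\gamma\in U(F)$. Finally, $(g_1,\se(a)\gamma,g_2u)=(g_1,\se(a),g_2u\gamma^{-1})$. Hence each orbit of $U(F)$ on the pairs $(\beta,K_Uu)$ contains exactly one pair with $\gamma=1$.
\end{proof}

\end{document}
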